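\documentclass[a4paper,10pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{conjecture}{Conjecture}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Pl}{P_{\lambda,\delta}}
\let\leq\leqslant
\let\geq\geqslant

\title{Optimal bounds for quasimodes with polynomially narrow bandwidth on surfaces of revolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

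\begin{document}
\maketitle

\begin{abstract}
Let $\Pl$ be the spectral projector of $\sqrt{-\Delta}$ on $[\lambda-\delta,\lambda+\delta]$, on a simple surface of revolution satisfying the twist hypothesis. We prove that away from the poles, equator included, its $L^2\to L^\infty$ norm is of exact order $\lambda^{1/2}\delta^{1/2}$ for $\lambda^{-1/3}\leq\delta\leq1$, and that the exponent $1/3$ cannot be improved. This settles a conjecture of Chabert, who had reached the exponent $1/32$. No reflection symmetry is needed, and the twist hypothesis can be relaxed to a Diophantine condition. Under a finite type hypothesis alone, we find the best exponent for each type, and we prove that every normalized eigenfunction is $O(\lambda^{1/4})$ away from the poles, which is optimal.
\end{abstract}

\noindent{\small\textbf{Mathematics Subject Classification (2020)---} 58J50, 35P20, 37J35, 11P21}

\tableofcontents

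\section{Introduction}

Let $M$ be a compact Riemannian surface and $\Delta$ its Laplace--Beltrami operator. For $\lambda\geq1$ and $0\leq\delta\leq1$, set
\[
\Pl:=\mathbf 1_{[\lambda-\delta,\lambda+\delta]}\big(\sqrt{-\Delta}\big).
\]
The range of $\Pl$ consists of quasimodes of frequency $\lambda$ and bandwidth $\delta$. If $K\subset M$ is compact and $L^\infty(K)$ carries the supremum norm, then
\begin{equation}\label{diag}
\|\Pl\|_{L^2(M)\to L^\infty(K)}^2=\sup_{x\in K}\Pl(x,x).
\end{equation}
Hörmander \cite{Hor} proved that $P_{\lambda,1}(x,x)\lesssim\lambda$. If this mass is evenly spread over the unit window, the norm of $\Pl$ is of order $\lambda^{1/2}\delta^{1/2}$. The smallest bandwidth for which this holds depends on the global geometry.

For a class of symmetric surfaces of revolution, Chabert \cite{Cha} proved this upper bound away from the poles for $\delta\geq\lambda^{-1/32}$, and the matching lower bound for $\delta\geq\lambda^{-\kappa}$, with some $\kappa>0$. She conjectured \cite[Conjecture 8.1]{Cha} that, away from the poles and the equator, both bounds hold for $\delta\geq\lambda^{-1/3}$, and that $1/3$ is optimal. We prove the three assertions, for a larger class of surfaces and without removing the equator.

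\subsection{Results}

Throughout, $\cS$ is a smooth \emph{simple} surface of revolution: it has a single equator, which is nondegenerate. We write $K_\eps$ for the set of points at distance at least $\eps$ from the poles. The hypotheses bear on the \emph{phase shift} $\omega(I)$ of the geodesics with Clairaut integral $I\in[0,1]$, see Section \ref{secnot}.

\begin{definition}
The surface $\cS$ is \emph{of type} $m\geq2$ if $\omega',\dots,\omega^{(m-1)}$ have no common zero in $[0,1]$, and \emph{of finite type} if this holds for some $m$. Type $2$ is the \emph{twist hypothesis}. The surface is \emph{Diophantine} if it is of finite type and each critical value $\alpha$ of $\omega$ satisfies $|\alpha-p/q|\gtrsim_\eta q^{-2-\eta}$ for all $\eta>0$ and all rationals $p/q$.
\end{definition}

A twist surface is Diophantine, since $\omega$ then has no critical value. In general there are finitely many critical values, and almost every real number satisfies the required inequality.

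\begin{theorem}[Main result]\label{main}
Let $\cS$ satisfy the twist hypothesis, or more generally be Diophantine. Let $\eps>0$, and let $K\subset K_\eps$ be compact and nonempty. For $\lambda\geq\lambda_0(\cS,\eps)$,
\begin{equation}\label{mainest}
\forall\,\delta\in[\lambda^{-1/3},1],\qquad \|\Pl\|_{L^2(\cS)\to L^\infty(K)}\simeq_{\cS,\eps}\lambda^{1/2}\delta^{1/2}.
\end{equation}
This range is optimal: if $K$ has nonempty interior, then along a sequence $\lambda\to\infty$,
\begin{equation}\label{mainopt}
\forall\,\delta\in[\lambda^{-1},\lambda^{-1/3}],\qquad \|\Pl\|_{L^2(\cS)\to L^\infty(K)}\gtrsim_{\cS,K}\lambda^{5/12}\delta^{1/4}=(\lambda^{1/3}\delta)^{-1/4}\,\lambda^{1/2}\delta^{1/2}.
\end{equation}
\end{theorem}

It follows that normalized eigenfunctions are $O(\lambda^{1/3})$ on $K_\eps$. A different argument gives the true order, under a weaker hypothesis.

\begin{theorem}[Eigenfunctions]\label{eig}
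Let $\cS$ be of finite type. Every $L^2$-normalized eigenfunction $\phi_\lambda$ of $-\Delta$ with eigenvalue $\lambda^2\geq1$ satisfies
\[
\|\phi_\lambda\|_{L^\infty(K_\eps)}\lesssim_{\cS,\eps}\lambda^{1/4},
\]
and the multiplicity of $\lambda^2$ is $O(\lambda^{1/2})$. If $K_\eps$ contains a neighborhood of the equator, the order $\lambda^{1/4}$ is attained by a sequence of eigenfunctions.
\end{theorem}

Finally, the Diophantine condition cannot be dropped from Theorem \ref{main}.

\begin{theorem}[Surfaces of finite type]\label{ftype}
Let $\cS$ be of type $m$. For $\lambda\geq\lambda_0(\cS,\eps)$, $\lambda^{-1/3}\leq\delta\leq1$ and $x\in K_\eps$,
\begin{equation}\label{typem}
\lambda\delta\lesssim\Pl(x,x)\lesssim\lambda\delta+\lambda(\delta/\lambda)^{\frac1{2m}}.
\end{equation}
In particular, \eqref{mainest} holds for $\delta\geq\lambda^{-1/(2m-1)}$. For each $m\geq3$, there is an analytic symmetric surface of type $m$ on which, for small $\eps$ and along a sequence $\lambda\to\infty$, the supremum of $\Pl(x,x)$ over $K_\eps$ is comparable to the right-hand side for all these $\delta$. Thus the exponent $1/(2m-1)$ is optimal.
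\end{theorem}

We make a few comments.
\begin{itemize}
\item All the surfaces of \cite[Theorem 1]{Cha} satisfy the twist hypothesis. So does every ellipsoid of revolution other than the sphere (\cite{Ble}, see \cite[Section 2.2]{Cha}). We use neither the equatorial symmetry nor the non-intersection of bicharacteristic curves assumed in \cite{Cha}.
\item If $\cS$ is analytic, then $\omega$ is analytic on $[0,1]$. Since $\omega(0)=0$, either $\cS$ is of finite type, or $\omega\equiv0$ and all geodesics are closed.
\item The set $K$ in \eqref{mainest} may be a single point. Theorem \ref{eig} concerns all eigenfunctions, including those which do not separate variables.
\item For twist surfaces, we show in Section \ref{secfurther} that the excluded disks can shrink to the radius $(\lambda\delta)^{-1/2}$. We also show that, off the equator, \eqref{mainopt} is the true order for $\delta\geq\lambda^{-77/208+\eta}$. We do not determine the norm for every $\delta>0$, and we do not treat surfaces with several equators.
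\end{itemize}

\subsection{Method of proof}

As in the work of Chabert and Colin de Verdière \cite{CC}, we expand $\Pl(x,x)$ on the joint eigenfunctions of $\Delta$ and $\partial_\theta$, and we weigh each of them according to the distance from $x$ to its caustic. The terms are indexed by the lattice points within $O(\delta)$ of a curve of size $\lambda$. The proof then has three steps.

i. We bound the joint eigenfunctions uniformly up to the equator (Section \ref{secjoint} and Appendix \ref{appA}). A lattice point at distance $L$ from the point of the curve whose caustic passes through $x$ has weight $O((\lambda/L)^{1/2})$.

ii. We count lattice points on \emph{short} arcs, whereas \cite{CC} uses only the total count (Section \ref{secup}). For a twist surface, an arc of length $L$ carries $O(L\delta+(\lambda\delta)^{1/2})$ points. The second term contributes $\lambda^{3/4}\delta^{1/4}$ to the weighted sum, which is at most $\lambda\delta$ exactly when $\delta\geq\lambda^{-1/3}$.

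iii. The second term does occur when the tangent to the arc has rational slope, which proves optimality (Section \ref{seclow}). Geometrically, a closed geodesic is then tangent to the parallel through $x$. This is the mechanism predicted in \cite[Section 8.2]{Cha}. The pointwise lower bound comes from an exponential sum estimate which keeps the phases of the eigenfunctions.

For $\delta=0$, the lattice points lie exactly on a smooth curve, and the determinant method of Bombieri and Pila \cite{BP} applies (Section \ref{seceig}). A study of parabolas removes its usual loss $\lambda^\eta$.

\subsection{Earlier Works}

\subsubsection{Spectral projectors}

The case $\delta=1$ is due to Hörmander \cite{Hor} and, for $L^p$ norms, to Sogge \cite{Sog}; narrow windows are surveyed in \cite{Ger}. A polynomial gain for integrable geodesic flows was predicted by Bourgain \cite{Bou}. On simple surfaces of revolution, the joint spectrum was described by Colin de Verdière \cite{CdV}, who obtained the Weyl remainder $O(\lambda^{2/3})$ for surfaces of type $3$; see also \cite{Ble}.

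The closest results are \cite{Cha} and \cite{CC}. Assuming that Weyl remainder, \cite{CC} bounds the norm of $P_{\lambda,\lambda^{-1/3}}$ by $\lambda^{5/12}$, away from the poles and the equator. Including the equator, we get $\lambda^{1/3}$ for Diophantine surfaces and $\lambda^{7/18}$ for all surfaces of type $3$. For $L^4$ norms, see \cite{Cha2}.

\subsubsection{Eigenfunctions}

For \emph{joint} eigenfunctions, the bounds $\lambda^{1/4}$ away from the poles and $\lambda^{1/6}$ away from the poles and the equator are known \cite{BGT,BDWZ,GT}. For arbitrary eigenfunctions, the best bounds we know of are $\lambda^{31/64}$ on $K_\eps$ \cite{Cha} and $\lambda^{5/12}$ off the equator \cite{CC}. It is remarked in \cite{Cha2}, in connection with Jarník's lemma, that exact eigenfunctions allow better lattice point counts.

\section{The joint spectrum and the joint eigenfunctions}\label{secjoint}

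\subsection{Notations and definitions}\label{secnot}

We write $e(t)=e^{2\pi it}$. Constants may depend on $\cS$ and $\eps$, and $\lambda$ is always large.

Outside the two poles, the metric of $\cS$ is $d\sigma^2+f(\sigma)^2d\theta^2$. The surface is \emph{simple} if $f$ has a single critical point, which is a nondegenerate maximum. We put it at $\sigma=0$ and normalize $f(0)=1$. This is harmless, because our proofs for $\delta\geq\lambda^{-1/3}$ apply to $\delta\geq c\lambda^{-1/3}$ for any fixed $c>0$. Define
\begin{equation}\label{defg}
g(I):=|I|+\frac1\pi\int_{f\geq|I|}\sqrt{1-I^2/f^2}\,d\sigma,\qquad \omega:=-g'.
\end{equation}
The function $g$ is smooth and even on $[-1,1]$. During one full oscillation in $\sigma$, a geodesic with Clairaut integral $I>0$ turns by $2\pi(1+\omega(I))$ around the axis; see \cite{CdV,Ble}.

We use the conformal coordinate $y=\int_0^\sigma d\sigma'/f\in\R$. From now on $f$ is a function of $y$, and we write $f(x)$ for its value at $x\in\cS$, which is comparable to the distance from $x$ to the poles. Since $f'=f\,\partial_\sigma f$,
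\begin{equation}\label{propf}
yf'\leq0,\qquad |f'|\simeq f\min(1,|y|),\qquad |f''|\lesssim f,\qquad 1-f^2\simeq\min(1,y^2).
\end{equation}

\subsection{The joint spectrum}

We use the following result, \cite[Theorem 6.1]{CdV}; see also \cite[Section 2.4]{Cha} and \cite[Section 2.1]{CC}.

\begin{theorem}[Colin de Verdière]
There is an orthonormal basis of eigenfunctions $\phi_{l,k}=(2\pi)^{-1/2}e^{ik\theta}u_{l,k}(y)$, indexed by the integers $|k|\leq l$, with $u_{l,k}$ real and with eigenvalues $\mu_{l,k}^2=F(l+\frac12,k)$. Here $F\sim F_2+F_0+F_{-1}+\cdots$ is a classical elliptic symbol on $\R^2$, and $F_2(g(I),I)=1$ for $|I|\leq1$.
\end{theorem}

Euler's identity gives $(g-Ig')\,\partial_1\sqrt{F_2}(g(I),I)=1$. Since $g(0)>0$, we get $\partial_1\sqrt{F_2}>0$ on the cone $\{|q_2|\leq q_1\}\setminus\{0\}$, hence on a slightly larger cone. The equation $F_2(g(I),I)=1$ then extends $g$ to a neighborhood of $[-1,1]$. Moreover, $\sqrt F-\sqrt{F_2}$ is a symbol of order $-1$ at infinity. By the implicit function theorem, in the larger cone $\{F=\lambda^2\}$ is a graph $q_1=\lambda g_\lambda(q_2/\lambda)$, where $g_\lambda-g=O(\lambda^{-2})$ with all its derivatives. Set
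\[
\psi(t):=\lambda g_\lambda(t/\lambda)-\tfrac12,\qquad \psi_0(t):=\lambda g(t/\lambda)-\tfrac12=\psi(t)+O(\lambda^{-1}).
\]
We always have $|k|\leq\mu_{l,k}$, and for $|k|\leq\lambda+1$,
\begin{equation}\label{window}
|\mu_{l,k}-\lambda|\simeq|l-\psi(k)|\qquad\text{whenever either side is at most }1.
\end{equation}

\subsection{The joint eigenfunctions}

Write $u=u_{l,k}$ and $\mu=\mu_{l,k}$. Then
\begin{equation}\label{ode}
u''+Qu=0,\qquad Q:=\mu^2f^2-k^2,\qquad \int_\R u^2f^2\,dy=1.
\end{equation}
Let $Q_0:=\mu^2-k^2$. Let $\rho:=(k^2\sqrt{Q_0}/\mu)^{1/3}$ if $k\neq0$, and $\rho:=1$ if $k=0$; this is the Airy frequency at the turning points. The next proposition is proved in Appendix \ref{appA}.

\begin{proposition}\label{odeprop}
There are $A,c>0$ such that the following holds for large $\mu$.

i. We have $u^2\lesssim\mu\,(|Q|^{1/2}+\rho+|k|^{1/2})^{-1}$, on $\R$ if $k\neq0$, and on $\{Q\geq A\}$ if $k=0$.

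ii. If $|k|\geq2\mu f(y)$, then $u(y)^2\lesssim\mu|k|^{-1}e^{-c|k|}$.

iii. Let $1\leq|k|\leq(1-\eta)\mu$. Let $Y$ be an interval on which $Q\geq A\rho^2$ and $Q\simeq\Lambda^2$, with $|Y|\geq\Lambda^{-1}$. Then $|Y|^{-1}\int_Yu^2\,dy\gtrsim_\eta\mu/\Lambda$.
\end{proposition}

For $L\geq1$, let $\cN(L)$ be the largest number of pairs $(l,k)$ with $|\mu_{l,k}-\lambda|\leq\delta$ and $k$ in an interval of length $L$. By \eqref{window}, each $k$ gives $O(1)$ pairs, so that $\cN(L)\lesssim L$.

\begin{corollary}
Let $r=f(x)$, with $\lambda r$ larger than a suitable constant. If $|\mu_{l,k}-\lambda|\leq1$, then
\begin{equation}\label{weight}
|\phi_{l,k}(x)|^2\lesssim(\lambda/r)^{1/2}\big(1+\big||k|-\lambda r\big|\big)^{-1/2}.
\end{equation}
Consequently, for $0\leq\delta\leq1$ and $x\in K_\eps$,
\begin{equation}\label{master}
\Pl(x,x)\lesssim\sum_{L=2^i,\ 1\leq L\lesssim\lambda}(\lambda/L)^{1/2}\,\cN(L).
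\end{equation}
\end{corollary}

\begin{proof}
If $||k|-\lambda r|\geq2$, then $|Q|\gtrsim\lambda r\,||k|-\lambda r|$. Otherwise $|k|\simeq\lambda r$. In both cases, point i gives \eqref{weight}. A dyadic decomposition in $1+||k|-\lambda r|$ gives \eqref{master}.
\end{proof}

\section{Upper bounds: lattice points near short arcs}\label{secup}

We recall van der Corput's estimates \cite[Theorems 5.9 and 5.13]{Tit}. For a real function $\varphi$ on an interval $J$ of length at most $L$, where $L\geq1$, and for $0<\Lambda\lesssim1$,
\begin{equation}\label{vdc}
\Big|\sum_{k\in J}e(\varphi(k))\Big|\lesssim
\begin{cases}
L\Lambda^{1/2}+\Lambda^{-1/2}&\text{if }|\varphi''|\simeq\Lambda,\\
L\Lambda^{1/30}+L^{7/8}\Lambda^{-1/30}&\text{if }|\varphi^{(5)}|\simeq\Lambda.
\end{cases}
\end{equation}
The first one has the following classical consequence.

\begin{lemma}\label{count}
Let $0<\delta\leq1$, and let $|\varphi''|\simeq\Lambda\lesssim\delta^3$ on $J$. The number of integers $k\in J$ with $\operatorname{dist}(\varphi(k),\Z)\leq C\delta$ is $O(|J|\delta+(\delta/\Lambda)^{1/2})$.
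\end{lemma}

\begin{proof}
We may assume that $\delta$ is small. Let $L=|J|+1$. Majorizing by a Fejér kernel of degree $H\simeq\delta^{-1}$, we bound this number by a multiple of
\[
L\delta+\delta\sum_{h=1}^H\big(L(h\Lambda)^{1/2}+(h\Lambda)^{-1/2}\big)\lesssim L\delta+L(\Lambda/\delta)^{1/2}+(\delta/\Lambda)^{1/2}.
\]
It remains to use $(\Lambda/\delta)^{1/2}\lesssim\delta\lesssim(\delta/\Lambda)^{1/2}$.
\end{proof}

\begin{proposition}\label{arcs}
Let $\lambda^{-1/3}\leq\delta\leq1$.

i. If $\cS$ is of type $m$, then $\cN(L)\lesssim L\delta+X$, with $X=\lambda(\delta/\lambda)^{1/m}$.

ii. If $\cS$ is Diophantine, there is $\beta<\frac12$ such that $\cN(L)\lesssim L\delta+X(L/X)^\beta$ for $L\geq X:=(\lambda\delta)^{1/2}$.
\end{proposition}

\begin{proof}
By \eqref{window}, it suffices to count the $k$ in an interval of length $L$ with $\operatorname{dist}(\psi_0(k),\Z)\lesssim\delta$. The function $g''$ has finitely many zeros. When $k/\lambda$ is outside fixed small neighborhoods of them, $|\psi_0''|\simeq\lambda^{-1}$, and Lemma \ref{count} gives $O(L\delta+(\lambda\delta)^{1/2})$. This settles the twist case.

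Now let $k/\lambda$ lie in the neighborhood of a zero $I_0$ of order $j$, where $1\leq j\leq m-2$, and let $0<t\leq1$. Where $|k/\lambda-I_0|\simeq2^it$, we have $|\psi_0''|\simeq\lambda^{-1}(2^it)^j$. Summing Lemma \ref{count} over $i\geq0$, the region $|k/\lambda-I_0|\geq t$ contributes
\begin{equation}\label{outer}
O\big(L\delta+(\lambda\delta)^{1/2}t^{-j/2}\big).
\end{equation}
The inner region $|k/\lambda-I_0|<t$ contains $O(\lambda t+1)$ integers. The choice $t=(\delta/\lambda)^{1/m}$ proves i.

For ii, let $R=\min(t^{-(j+1)/2},\delta^{-2})$. Dirichlet's theorem gives a reduced fraction $p/q$ with $q\leq R$ and $|g'(I_0)-p/q|\leq(qR)^{-1}$. The Diophantine condition forces $q\gtrsim R^{1-1/(2j+2)}$, so that $q^{-1}\lesssim t^{j/2+1/4}+\delta$. In the inner region,
\[
|\psi_0'-p/q|\lesssim t^{j+1}+q^{-2}\lesssim q^{-2}.
\]
Hence, on $q$ consecutive integers starting at $k_0$, we have $\psi_0(k)=\psi_0(k_0)+(k-k_0)p/q+O(1/q)$, and only $O(q\delta+1)$ of them are counted. The inner region thus contributes at most a multiple of
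\[
(L/q+1)(q\delta+1)\lesssim L\delta+Lt^{j/2+1/4}+\delta^{-1}.
\]
We have $\delta^{-1}\leq X$. Choosing $t=(X/L)^{4/(4j+1)}$ here and in \eqref{outer}, we get the claim with the exponent $2j/(4j+1)<\frac12$.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorems \ref{main} and \ref{ftype}]
In \eqref{master}, use $\cN(L)\lesssim L$ for $L\leq X$, and Proposition \ref{arcs} for $L>X$. All the sums are geometric, and we obtain
\[
\Pl(x,x)\lesssim\lambda\delta+(\lambda X)^{1/2}.
\]
In case i, this is \eqref{typem}. In case ii, $(\lambda X)^{1/2}=\lambda^{3/4}\delta^{1/4}\leq\lambda\delta$.
\end{proof}

\section{Lower bounds and optimality}\label{seclow}

\subsection{The pointwise lower bound}

Let $\cS$ be of finite type. We prove that $\Pl(x,x)\gtrsim\lambda\delta$ for $x\in K_\eps$ and $\lambda^{-1/3}\leq\delta\leq1$, which is the lower bound in \eqref{mainest} and \eqref{typem}. By compactness, it suffices to work with $x$ near a fixed point $x_0$. Exchanging the poles if necessary, we assume that its coordinate satisfies $y_0\geq0$.

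For $0<I<f(y)$, let $y_+(I)$ be the positive solution of $f=I$, and set
\[
b(I)=b_y(I):=\frac1\pi\int_y^{y_+(I)}\sqrt{f^2-I^2}\,dy'.
\]
Let $(y,k/\mu)$ stay in a compact subset of $\{0<I<f(y)\}$. The turning point formula for the solution of \eqref{ode} which decays at $+\infty$ \cite[Chapter 11, Theorem 3.1]{Olv} gives, uniformly,
\[
u(y)=a_{l,k}\,(f^2-k^2/\mu^2)^{-1/4}\big(\cos(\pi\mu\,b_y(k/\mu)-\tfrac\pi4)+O(\mu^{-1})\big).
\]
Proposition \ref{odeprop}.iii, on a fixed small interval around $y=0$, shows that $|a_{l,k}|\gtrsim1$. Hence, for $|\mu-\lambda|\leq1$,
\begin{equation}\label{wkb}
u(y)^2\geq c\,\big(1+\sin(2\pi\lambda\,b_y(k/\lambda))-C|\mu-\lambda|-C\lambda^{-1}\big).
\end{equation}
We must show that the sine averages out. We first select a suitable range of $k/\lambda$.

\begin{lemma}
There is a compact interval $\cJ\subset(0,f(y_0))$, with nonempty interior, such that:

(a) on $\cJ$, we have $g''\neq0$ and $b_{y_0}''/g''\notin\Z$;

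(b) if $\Phi_0(h,\nu)$ is the critical value of $I\in\cJ\mapsto hg(I)-\nu I$, then one of $\partial_h^5\Phi_0$ and $\partial_\nu^5\Phi_0$ has no zero on the cone $\{h>0,\ \nu/h\in g'(\cJ)\}$.
\end{lemma}

\begin{proof}
By finite type, $g''\neq0$ on an interval $(f(y_0)-\eta,f(y_0))$. For (a), it suffices to show that $b''/g''$ tends to $\frac12$ or to $\pm\infty$ as $I\uparrow f(y_0)$. Write $y=\Upsilon(z)$ in the Morse coordinate $z=\operatorname{sgn}(y)\sqrt{1-f^2}$, and let $\xi=1-I^2$. Then
\[
\pi b_{y_0}(I)=\int_{z_0}^{\sqrt\xi}\sqrt{\xi-z^2}\,\Upsilon'(z)\,dz,\qquad \pi(g(I)-I)=\int_{-\sqrt\xi}^{\sqrt\xi}\sqrt{\xi-z^2}\,\Upsilon'(z)\,dz.
\]
If $z_0>0$, the substitution $z^2=z_0^2+(\xi-z_0^2)v$ shows that $b$ is $(\xi-z_0^2)^{3/2}$ times a smooth positive function. So $b''\to\infty$, while $g''$ stays bounded.

If $z_0=0$, split $\Upsilon'$ into its even and odd parts. This gives $b=\frac12(g-I)+\xi^{3/2}B(\xi)$, with $B$ smooth. Let $j\geq0$ be the order of vanishing of $g''$ at $1$. Then $b''/g''=\frac12+\xi^{-j-1/2}\tilde B(\xi)$, with $\tilde B$ smooth. By Taylor's formula, the last term tends to $0$ or to $\pm\infty$.

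Now fix an interval satisfying (a). If both derivatives in (b) vanished on the whole cone, $\Phi_0$ would be a polynomial. Being homogeneous of degree one, it would be linear, whereas $\partial_\nu^2\Phi_0=-1/(hg'')\neq0$. So (b) holds on a subinterval.
\end{proof}

Property (a) persists uniformly for $y$ near $y_0$. Fix nonzero smooth functions $0\leq\chi,w\leq1$, with $\chi$ supported in the interior of $\cJ$, and $w$ even and supported in $[-1,1]$. Let $\delta'=c_1\delta$, where $c_1$ is a small constant. For $j\in\{-1,0,1\}$, put
\[
T_j:=\sum_{k,l\in\Z}\chi(k/\lambda)\,w\Big(\frac{l-\psi_0(k)}{\delta'}\Big)\,e\big(j\lambda b(k/\lambda)\big).
\]
The pairs which occur satisfy $|k|\leq l$, because $g(I)>I$ on $\cJ$. By \eqref{window}, they also satisfy $|\mu_{l,k}-\lambda|\lesssim\delta'+\lambda^{-1}$. For $c_1$ small, they therefore contribute to $\Pl$, and \eqref{wkb} gives
\[
\Pl(x,x)\gtrsim\tfrac12T_0-|T_1|.
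\]
The lower bound is then a consequence of the following lemma.

\begin{lemma}
For $\lambda^{-1/3}\leq\delta\leq1$, we have $T_j=\lambda\delta'\big(\mathbf 1_{j=0}\int w\int\chi+O(\lambda^{-1/150})\big)$.
\end{lemma}

\begin{proof}
Poisson summation in $l$ gives
\[
T_j=\delta'\sum_{h\in\Z}(-1)^h\,\hat w(\delta'h)\,\Sigma_{h,j},\qquad \Sigma_{h,j}:=\sum_k\chi(k/\lambda)\,e\big(\lambda(hg+jb)(k/\lambda)\big).
\]
We have $\Sigma_{0,0}=\lambda\int\chi+O(1)$. We must show that the other terms of the sum over $h$ add up to $O(\lambda^{1-1/150})$.

For $(h,j)\neq(0,0)$, property (a) gives $|hg''+jb''|\simeq1+|h|$ on $\cJ$. By \eqref{vdc} and partial summation, the terms with $|h|\leq\lambda^{0.3}$ are $O(\lambda^{1/2}(1+|h|)^{1/2})$, and they add up to $O(\lambda^{0.95})$. If $|h|>\lambda^{0.35}$, then $\delta'|h|\gtrsim\lambda^{1/60}$, and these terms add up to $O(1)$ by the decay of $\hat w$.

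By conjugation, it remains to treat dyadic blocks $H\leq h<2H$ with $\lambda^{0.3}\leq H\leq\lambda^{0.35}$. Poisson summation in $k$ writes $\Sigma_{h,j}$ as the sum over $\nu\in\Z$ of $\lambda\int\chi(I)\,e(\lambda(hg+jb-\nu I))\,dI$. We apply stationary phase for $|\nu|\leq Ch$, with an error $O(\lambda(\lambda h)^{-3/2})$ each time, and we integrate by parts for $|\nu|>Ch$. This gives
\[
\Sigma_{h,j}=(\lambda/h)^{1/2}\sum_\nu a(\nu/h,j/h)\,e\big(\lambda\Phi(h,\nu)\big)+O(1),\qquad \Phi(h,\nu):=h\,G(\nu/h,j/h).
\]
Here $G(t,s)$ is the critical value of $I\mapsto g(I)+sb(I)-tI$. For small $s$, the functions $G$ and $a$ are smooth, and $a(\cdot,s)$ is supported in $g'(\cJ)$.

The derivatives of order $n$ of $\Phi-\Phi_0$ are $O(H^{-n})$. By (b), in one of the two coordinate directions, the fifth derivative of $\lambda\Phi$ is therefore of size $\Lambda=\lambda H^{-4}\in[\lambda^{-0.4},\lambda^{-0.2}]$. The region $\{H\leq h<2H,\ \nu/h\in g'(\cJ)\}$ is convex, so its lattice points form $O(H)$ segments of length $O(H)$ in this direction. We include $(-1)^h$ in the phase, as a linear term. By \eqref{vdc}, the partial sums along a segment are
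\[
O\big(H\Lambda^{1/30}+H^{7/8}\Lambda^{-1/30}\big)=O\big(H\lambda^{-1/150}\big).
\]
The amplitude and its total variation along a segment are $O((\lambda/H)^{1/2}(1+\delta H)^{-10})$. Hence the block contributes $O(\lambda^{1/2-1/150}H^{3/2}(1+\delta H)^{-10}+H)$. The sum over dyadic $H$ is $O(\lambda^{1/2-1/150}\delta^{-3/2}+\lambda^{0.35})$, which is $O(\lambda^{1-1/150})$.
\end{proof}

\subsection{Optimality of the exponents}

\begin{proposition}\label{knapp}
Let $\cS$ be any simple surface, and let $m\geq2$. Let $I_0=f(x_0)\in(0,1)$ satisfy $\omega(I_0)\in\Q$ and $g^{(j)}(I_0)=0$ for $2\leq j<m$. Let $K$ be a neighborhood of $x_0$. Along a sequence $\lambda\to\infty$, for all $\lambda^{-1}\leq\delta\leq1$,
\[
\sup_{x\in K}\Pl(x,x)\gtrsim\min\big(\lambda^{1/3}X,(\lambda X)^{1/2}\big),\qquad X:=\lambda(\delta/\lambda)^{1/m}.
\]
\end{proposition}

\begin{proof}
Write $g'(I_0)=p/q$. For a large integer $n$, let $l_n=\lfloor ng(I_0)/I_0\rfloor$ and $\lambda=\mu_{l_n,n}$. Then $n=\lambda I_0+O(1)$ and $\psi(n)=l_n$. Since $|\psi'(t)-p/q|\lesssim\lambda^{-2}+|t/\lambda-I_0|^{m-1}$, for integers $|s|\leq X$ we have
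\[
|\psi(n+qs)-l_n-ps|\lesssim|s|\lambda^{-2}+|s|^m\lambda^{1-m}.
\]
By \eqref{window}, for $c$ small, all the pairs $(l_n+ps,n+qs)$ with $|s|\leq cX$ contribute to $\Pl$. Their number is $\gtrsim X$.

Assume that $x_0$ has coordinate $y_0>0$. Let $\ell=C\max(X/\lambda,\lambda^{-2/3})$, with $C$ large, and $Y=[y_0-2\ell,y_0-\ell]$. For each of these pairs, $Q\simeq\lambda^2\ell$ on $Y$, and $\rho\lesssim\lambda^{2/3}$. Proposition \ref{odeprop}.iii shows that the mean of $u^2$ over $Y$ is $\gtrsim\ell^{-1/2}$. So the mean of $\Pl(x,x)$ over $Y$ is $\gtrsim X\ell^{-1/2}$. This function does not depend on $\theta$, and $\ell\to0$, so the claim follows.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
Since $\omega$ is constant on no interval, $K$ has an interior point $x_0$ with $f(x_0)\in(0,1)$ and $\omega(f(x_0))\in\Q$. Apply Proposition \ref{knapp} with $m=2$. For $\delta\leq\lambda^{-1/3}$, the minimum is $\lambda^{5/6}\delta^{1/2}$, which gives \eqref{mainopt} by \eqref{diag}.
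\end{proof}

As $\omega(0)=0$, the function $\omega$ always takes a rational value on $(0,1)$. So \eqref{mainopt} holds on \emph{every} simple surface, with $K=K_\eps$ and $\eps$ small.

\begin{proof}[End of the proof of Theorem \ref{ftype}]
Let $p$ be a small even polynomial. As in \cite[Chapter 4]{Bes}, consider the metric
\[
\big(1+p(\cos s)\sin^2s\big)^2ds^2+\sin^2s\,d\theta^2,\qquad 0\leq s\leq\pi.
\]
It is analytic, simple and symmetric. Since $g\equiv1$ on the round sphere, \eqref{defg} gives
\[
g(I)=1+\frac1\pi\int_{z^2\leq1-I^2}\sqrt{1-I^2-z^2}\,p(z)\,dz.
\]
The monomial $z^{2i}$ contributes a positive multiple of $(1-I^2)^{i+1}$. We can therefore arrange that $\omega(I)=cI(I^2-\frac14)^{m-1}$, with $c>0$ small. Then $\omega'=c(I^2-\frac14)^{m-2}((2m-1)I^2-\frac14)$, so the surface is of type $m$. Proposition \ref{knapp} applies with $I_0=\frac12$. For $\delta\geq\lambda^{-1/3}$ we have $X\geq\lambda^{1/3}$, and the minimum is $\lambda(\delta/\lambda)^{1/(2m)}$.
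\end{proof}

\section{The case $\delta=0$: eigenfunctions}\label{seceig}

In this section, $\cS$ is of finite type and $\delta=0$. The points $(k,l)$ with $\mu_{l,k}=\lambda$ lie exactly on the graph $l=\psi(k)$, $|k|\leq\lambda$. We use three counting facts, valid for every $\eta>0$ and $L\geq2$.

\begin{itemize}
\item[(A)] An absolutely irreducible curve of degree $d\geq2$ has $O_{d,\eta}(L^{1/d+\eta})$ integer points in a square of side $L$ \cite[Theorem 4]{BP}.
\item[(B)] If $D,M$ are nonzero integers, the equation $v^2-Dw^2=M$ has $O_\eta(|DML|^\eta)$ integer solutions with $|v|,|w|\leq L$ \cite[Lemma 3.5]{VW}.
\item[(C)] Let $P$ be an integer quadratic polynomial, and let $N\geq1$ be coprime to the gcd of its coefficients. An interval of length $V$ contains $O_\eta(VN^{-1/2}+N^\eta)$ roots of $P$ modulo $N$ (see Appendix \ref{appB}).
\end{itemize}

\begin{proposition}\label{exact}
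For $\delta=0$, we have $\cN(L)\lesssim L^{2/5}+L\lambda^{-1/2}$.
\end{proposition}

\begin{proof}
By subdivision, it suffices to prove that $\cN(L)\lesssim L^{2/5}$ for $2\leq L\leq c\lambda^{5/6}$, with $c$ small. Consider the points whose abscissa lies in an interval of such a length. Since $|\psi'|\lesssim1$, they lie in a square of side $O(L)$.

\smallskip
\emph{Step 1: the determinant method} \cite{BP}. There are $105$ monomials $k^al^b$ with $a+b\leq13$, and their degrees add up to $910$. On the graph, $k^al^b=\lambda^{a+b}p_{ab}(k/\lambda)$, where the $p_{ab}$ have derivatives bounded uniformly in $\lambda$. For any $105$ of our points, taking divided differences of the rows gives
\[
\big|\det(k_i^al_i^b)\big|\lesssim\lambda^{910}\prod_{i<i'}\frac{|k_i-k_{i'}|}{\lambda}\leq\lambda^{910}\big(c\lambda^{-1/6}\big)^{5460}=c^{5460}.
\]
This determinant is an integer, so it vanishes when $c$ is small. Hence all our points lie on one algebraic curve of degree at most $13$. We consider its absolutely irreducible components one at a time.

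\smallskip
\emph{Step 2: components other than parabolas.} By (A), a component of degree at least $3$ carries $O(L^{2/5})$ points. By finite type and Rolle's theorem, $\psi''$ has $O(1)$ zeros, so a line carries $O(1)$ points.

Take a conic carrying at least five points, and move the origin to one of them. By Cramer's rule, it has an equation with integer coefficients of size $L^{O(1)}$. If it is not a parabola, completing the squares (after a shear if needed) leads to an equation as in (B), in which all quantities are $L^{O(1)}$. It then carries $O(L^\eta)$ points.

\smallskip
\emph{Step 3: parabolas, near the zeros of $g''$.} At a zero of $g''$ of order $j\geq1$, the function $5(g''')^2-3g''g^{(4)}$ vanishes to the exact order $2j-2$, because $5j^2-3j(j-1)\neq0$. Moreover,
\[
\big(|\psi''|^{-2/3}\big)''=\tfrac29|\psi''|^{-8/3}\big(5(\psi''')^2-3\psi''\psi^{(4)}\big).
\]
Recall that $g_\lambda\to g$ in $C^\infty$. By Rolle's theorem, there is a fixed neighborhood $U$ of the zeros of $g''$ such that $O(1)$ points cut $\lambda U$ into intervals on which neither $\psi''$ nor $(|\psi''|^{-2/3})''$ vanishes.

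A parabola is the union of at most two graphs $l=p(k)$, on each of which $|p''|^{-2/3}$ is affine. If $\psi-p$ had five zeros in one of the intervals, then $|\psi''|^{-2/3}-|p''|^{-2/3}$ would have three, and $(|\psi''|^{-2/3})''$ would vanish. So a parabola carries $O(1)$ points above $\lambda U$.

\smallskip
\emph{Step 4: parabolas, away from the zeros of $g''$.} We may now work above an interval of length at most $L$ on which $|\psi''|\simeq\lambda^{-1}$. The quadratic part of the equation is a multiple of the square of a primitive integer linear form $s$. Complete $s$ to integer coordinates $(s,n)$ on $\Z^2$. The equation becomes $Nn=P(s)$, with $P$ and $N$ as in (C), and $N\leq L^{O(1)}$. Along the parabola, $k$ and $l$ are polynomials in $s$ of degree at most two. The vector $(k'',l'')$ is $P''/N$ times a nonzero integer vector, so
\[
|k''|+|l''|\geq N^{-1}.
\]

Cut the parabola into at most two arcs on which $k(s)$ is monotone. Suppose that one of them carries at least four points, whose parameters span an interval of length $V$. On this interval, $k'$ is affine and of constant sign, so $|k'|\leq2L/V$. The function $l(s)-\psi(k(s))$ has four zeros there. Its third and second derivatives,
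\[
-\psi'''k'^3-3\psi''k'k''\qquad\text{and}\qquad l''-\psi''k'^2-\psi'k'',
\]
thus each vanish at an interior point, where $k'\neq0$. Since $|\psi'''|\lesssim\lambda^{-2}$, the first gives $|k''|\lesssim L^2/(\lambda V^2)$. The second then gives the same bound for $|l''|$. Therefore $VN^{-1/2}\lesssim L\lambda^{-1/2}$. By (C), the arc carries $O(L\lambda^{-1/2}+L^\eta)=O(L^{2/5})$ points.
\end{proof}

\begin{proof}[Proof of Theorem \ref{eig}]
The multiplicity is at most $\cN(2\lambda)\lesssim\lambda^{1/2}$. By \eqref{master} and Proposition \ref{exact}, for $x\in K_\eps$,
\[
|\phi_\lambda(x)|^2\leq P_{\lambda,0}(x,x)\lesssim\sum_L\big(\lambda^{1/2}L^{-1/10}+L^{1/2}\big)\lesssim\lambda^{1/2}.
\]

Optimality comes from the classical Gaussian beams $\phi_{l,l}$. For these, $\mu=l+O(1)$ and $Q_0\lesssim\mu$. The identities \eqref{energy} below give $\int u^2\lesssim1$ and
\[
\mu^2\int(1-f^2)u^2=Q_0\int u^2-\int u'^2\lesssim\mu.
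\]
By \eqref{propf}, half of the mass lies in $\{|y|\leq C\mu^{-1/2}\}$. So $u^2\gtrsim\mu^{1/2}$ at some point of this set.
\end{proof}

\section{Further results and conjectures}\label{secfurther}

In this section, $\cS$ satisfies the twist hypothesis.

\subsection{Approaching the poles}

\begin{theorem}
For large $\lambda$, $\lambda^{-1/3}\leq\delta\leq1$ and every $x\in\cS$,
\[
\Pl(x,x)\lesssim\lambda\delta+\min\Big(\lambda,\frac{(\lambda\delta)^{1/2}}{f(x)}\Big).
\]
In particular, the upper bound in \eqref{mainest} holds outside the disks of radius $(\lambda\delta)^{-1/2}$ around the poles. Conversely, if $\lambda=\mu_{l,0}$ and $C(\delta/\lambda)^{1/2}\leq r\leq\frac12$, there is a point $x$ with $f(x)\simeq r$ and $\Pl(x,x)\gtrsim(\lambda\delta)^{1/2}/r$.
\end{theorem}

\begin{proof}
Let $r=f(x)$ and $X=(\lambda\delta)^{1/2}$. By Hörmander's bound, we may assume that $\lambda r$ is large, and we need only prove the bound $\lambda\delta+X/r$.

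By Proposition \ref{odeprop}.ii, the terms with $|k|\geq3\lambda r$ contribute $O(1/r)$. By \eqref{weight} and Proposition \ref{arcs}, those with $|k|\leq\lambda r/2$ contribute $O(r^{-1}(\lambda r\delta+X))$.

In the remaining range, $|\psi_0'|\simeq r$, because $g'(0)=0$ and $g''\neq0$. On an interval of length $L$, the function $\psi_0$ comes within $O(\delta)$ of $O(Lr+1)$ integers, each time for $O(\delta/r+1)$ values of $k$. The number of pairs is thus at most a multiple of
\[
\min\big((Lr+1)(\delta/r+1),\ L\delta+X,\ L\big)\lesssim L\delta+\min(Lr,X)+\min(L,\delta/r)+1.
\]
Multiply by the weight $(\lambda/(rL))^{1/2}$, and sum over dyadic $1\leq L\lesssim\lambda r$. The four terms give respectively $\lambda\delta$, $(\lambda X)^{1/2}\leq\lambda\delta$, $X/r$ and $(\lambda/r)^{1/2}\leq\lambda^{2/3}+\lambda^{1/3}/r$. This proves the upper bound.

If $\lambda=\mu_{l,0}$, then $|\psi(k)-l|\lesssim k^2/\lambda$, so the pairs $(l,k)$ with $1\leq k\leq cX$ contribute to $\Pl$. On $Y=\{y>0,\ r/2\leq f\leq r\}$, they satisfy $Q\simeq\lambda^2r^2$ and $Q\geq A\rho^2$, since $\rho\leq k^{2/3}$. As $|Y|\simeq1$, Proposition \ref{odeprop}.iii shows that the mean of $\Pl(x,x)$ over $Y$ is $\gtrsim X/r$.
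\end{proof}

\subsection{Below the threshold}

\begin{theorem}\label{below}
Let $K$ be a compact set which avoids the poles and the equator, and let $\eta>0$. For large $\lambda$,
\[
\forall\,\delta\in[\lambda^{-77/208+\eta},\lambda^{-1/3}],\qquad \|\Pl\|_{L^2(\cS)\to L^\infty(K)}\lesssim_{K,\eta}\lambda^{5/12}\delta^{1/4}.
\]
By \eqref{mainopt}, this is optimal when $K$ has nonempty interior.
\end{theorem}

\begin{proof}
We use two known results. First, by Branton and Sargos \cite{BS}, if $|\varphi''|\simeq\Lambda$ on an interval of length $L$, the number of integers with $\operatorname{dist}(\varphi(k),\Z)\leq\delta$ is $O(L\delta+L\Lambda^{1/3}+(\delta/\Lambda)^{1/2}+1)$. Here this gives $\cN(L)\lesssim L\lambda^{-1/3}+(\lambda\delta)^{1/2}$.

Second, by Huxley \cite{Hux}, if $\Omega$ is a smooth convex domain with positive curvature, any translate of $\lambda\Omega$ contains $\lambda^2|\Omega|+O(\lambda^{131/208+\eta})$ lattice points, uniformly. Choose $\Omega$ containing the origin, and with a translate of the graph of $g$ in its boundary. Our lattice points lie in a translate of $(\lambda+C\delta)\Omega\setminus(\lambda-C\delta)\Omega$. Hence $\cN(L)\lesssim\lambda\delta$.

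For $x\in K$, Proposition \ref{odeprop}.i gives $|\phi_{l,k}(x)|^2\lesssim\lambda^{1/3}$, since $\rho\simeq\lambda^{2/3}$ when $|k|/\lambda$ is close to $f(x)$. Together with \eqref{weight}, and with $L$ dyadic, this yields
\[
\Pl(x,x)\lesssim\lambda^{1/3}\cN(\lambda^{1/3})+\sum_{L\geq\lambda^{1/3}}(\lambda/L)^{1/2}\Big((\lambda\delta)^{1/2}+\min(L\lambda^{-1/3},\lambda\delta)\Big)\lesssim\lambda^{5/6}\delta^{1/2}.\qedhere
\]
\end{proof}

\subsection{The remaining range}

The weighted count of Section \ref{secup} suggests the following bound for all bandwidths.

\begin{conjecture}
For all $\eta>0$, $0\leq\delta\leq1$ and $x\in K_\eps$, we have $\Pl(x,x)\lesssim_\eta\lambda^\eta\big(\lambda\delta+\lambda^{3/4}\delta^{1/4}+\lambda^{1/2}\big)$.
\end{conjecture}

We have proved it, without the factor $\lambda^\eta$, for $\delta\geq\lambda^{-1/3}$, for $\delta=0$, and in the setting of Theorem \ref{below}. For $\delta=\lambda^{-1}$, it amounts to the bound $\lambda^{1/2+\eta}$ for the number of lattice points within $\lambda^{-1}$ of the dilated curve. To our knowledge this is open for general smooth curves, and we do not prove it. Neither do we address the conjectures of \cite[Sections 8.3 and 8.4]{Cha}, on general quantum integrable manifolds and on the pointwise Weyl law.

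\appendix

\section{Proof of Proposition \ref{odeprop}}\label{appA}

We use two classical tools, the Liouville--Green invariant and Sonine's monotone function. By symmetry, we work on $y\geq0$, where $Q$ decreases. Since $\phi_{l,k}$ is smooth at the poles, $u'$ decays exponentially, and so does $u$ when $k\neq0$. Integrating by parts and using $Q\leq Q_0f^2$, we get
\begin{equation}\label{energy}
\int(u'^2+k^2u^2)=\mu^2,\qquad \int(u'^2+Q_-u^2)=\int Q_+u^2\leq Q_0.
\end{equation}
In particular $Q_0>0$. For $k\neq0$, let $y_t$ be the positive zero of $Q$. The constant $A\geq1$ is chosen below, and $B:=(2A)^{3/2}$.

\subsection{The forbidden region}

For $y\geq y_t$, the quantity $-uu'(y)=\int_y^\infty(u'^2+|Q|u^2)$ is nonnegative and decreasing. Thus $u^2$ decreases, and
\begin{equation}\label{forb}
|Q(y)|^{1/2}u(y)^2\leq\int_y^\infty2|Q|^{1/2}|uu'|\leq-uu'(y)\leq|uu'(y_t)|.
\end{equation}
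To prove i, it is therefore enough to prove it on $[0,y_t]$, together with $|uu'(y_t)|\lesssim\mu$.

Point ii follows from i. Indeed, define $y_1>0$ by $\mu f(y_1)=2|k|/3$. If $|k|\geq2\mu f(y)$, then $y-y_1\gtrsim1$ by \eqref{propf}. On $[y_1,y]$ we have $|Q|\geq5k^2/9$, so \eqref{forb} gives $(u^2)'\leq-|k|u^2$. Finally, $u(y_1)^2\lesssim\mu/|k|$ by i.

\subsection{The case $Q_0\leq B\mu$}

Here $|k|\simeq\mu$. By \eqref{energy}, $\int u^2\lesssim1$, $\int u'^2\lesssim\mu$ and $|uu'(y_t)|\leq Q_0\lesssim\mu$. Hence $u^2\lesssim\|u\|_2\|u'\|_2\lesssim\mu^{1/2}$. This proves i, because $Q^{1/2}+\rho+|k|^{1/2}\lesssim\mu^{1/2}$ on $[0,y_t]$.

\subsection{The case $Q_0>B\mu$}

For $k\neq0$, we have $\rho^6=k^4Q_0/\mu^2\leq Q_0^3/B^2$. We also have $|k|Q_0\gtrsim\mu^2$, as one sees by separating the cases $|k|\leq\mu/2$ and $|k|>\mu/2$. It follows, and is clear for $k=0$, that
\begin{equation}\label{scales}
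Q_0\geq2A\rho^2,\qquad \rho\gtrsim1+|k|^{1/2},\qquad \rho^2Q_0\gtrsim\mu^2.
\end{equation}
On $\{Q\geq0\}$, \eqref{propf} gives
\begin{equation}\label{Qprime}
|Q'|\simeq(Q+k^2)\,\mu^{-1}\sqrt{Q_0-Q}\lesssim Q+\rho^3.
\end{equation}
The implicit constants so far do not depend on $A$. Define $y_*>0$ by $Q(y_*)=A\rho^2$, and on $[0,y_*]$ set
\[
\beta:=\frac{Q'}{2Q^{3/2}},\qquad W:=Q^{1/2}u^2+Q^{-1/2}u'^2+\beta uu'.
\]
By \eqref{scales} and \eqref{Qprime}, we can fix $A$ so that $|\beta|\leq1$. Then $W\simeq Q^{1/2}u^2+Q^{-1/2}u'^2$ and $|uu'|\leq W$. A direct computation gives $W'=\beta'uu'$, so $|W'|\leq|\beta'|W$.

Let $y_2=c\sqrt{Q_0}/\mu$, with $c$ so small that $Q\geq Q_0/2$ on $[0,y_2]$. We have $|Q''|\lesssim\mu^2f^2$ everywhere, and $\mu^2f^2\lesssim|Q'|/y_2$ beyond $y_2$. Since $\beta'\leq Q''/(2Q^{3/2})$ and $\beta(0)=0$,
\[
\int_0^{y_*}|\beta'|\leq1+\int_0^{y_*}\frac{|Q''|}{Q^{3/2}}\lesssim1+\frac{\mu^2y_2}{Q_0^{3/2}}+\frac1{y_2\rho}\lesssim1+\frac\mu{Q_0}+\frac\mu{\rho\sqrt{Q_0}}\lesssim1.
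\]
Hence $W\simeq W(0)$ on $[0,y_*]$. Integrating over $[0,y_2]$ and using \eqref{ode} and \eqref{energy}, we find $y_2W(0)\lesssim\sqrt{Q_0}$. So $W\lesssim\mu$. This proves i on $[0,y_*]$, and settles the case $k=0$.

For $k\neq0$, \eqref{Qprime} gives $|Q'|\gtrsim\rho^3$ on $[y_*,y_t]$, so that $y_t-y_*\lesssim\rho^{-1}$. The function $E:=u'^2+Qu^2$ satisfies $E'=Q'u^2\leq0$. On $[y_*,y_t]$ we thus have $u'^2\leq E(y_*)\lesssim\mu\rho$. As $u(y_*)^2\lesssim\mu/\rho$, we get $u^2\lesssim\mu/\rho$ and $|uu'|\lesssim\mu$ on this interval. This completes the proof of i.

\subsection{The lower bound}

In the setting of iii, $Q_0\simeq_\eta\mu^2$, so the previous subsection applies. Since $E\to0$ at $\pm\infty$,
\[
2E(0)=\int_\R|Q'|u^2\simeq\mu^2\int_\R\min(1,|y|)\,f^2u^2.
\]
By i, $u^2\lesssim_\eta1$ near $y=0$, so half of the mass lies in $\{|y|\geq c_\eta\}$. Hence $W(0)=E(0)/\sqrt{Q_0}\gtrsim_\eta\mu$, and $W\gtrsim_\eta\mu$ on $\{Q\geq A\rho^2\}$. Let $\chi\geq0$ be a bump function adapted to $Y$. Then
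\[
\int\chi u'^2=\int(\chi Q+\tfrac12\chi'')u^2\lesssim\Lambda^2\int_Yu^2.
\]
Therefore $\mu|Y|\lesssim_\eta\int\chi W\lesssim\Lambda\int_Yu^2$, which is iii.\qed

\section{Roots of a quadratic congruence}\label{appB}

We prove fact (C) of Section \ref{seceig} by a standard $p$-adic argument. Let $p^a$, $a\geq1$, divide $N$ exactly. Work in a splitting field of $P$ over $\Q_p$, with $v(p)=1$. By Gauss's lemma, $P=\ell_1\ell_2$, where each $\ell_i$ is linear, with integral coefficients of which at least one is a unit.

Let $C_i=\{s\in\Z,\ v(\ell_i(s))\geq a/2\}$. Every root modulo $p^a$ lies in $C_1\cup C_2$. If $C_i$ is nonempty, the leading coefficient of $\ell_i$ is a unit, and $C_i$ is a single class modulo $p^{\lceil a/2\rceil}$. There are three cases.
\begin{itemize}
\item If $a$ is odd, the roots lie in at most two classes modulo $p^{(a+1)/2}$.
\item If $a$ is even and $C_1=C_2$, they lie in at most one class modulo $p^{a/2}$.
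\item If $a$ is even and $C_1\neq C_2$, these sets are disjoint. A root in $C_i$ then satisfies $v(\ell_i(s))>a/2$, so the roots lie in at most two classes modulo $p^{a/2+1}$.
\end{itemize}
In each case we have at most two classes, of total density at most $p^{-a/2}\max(1,2p^{-1/2})$. The last factor equals $1$ for $p\geq5$. By the Chinese remainder theorem, the roots modulo $N$ lie in $O_\eta(N^\eta)$ classes to a common modulus, of total density $O(N^{-1/2})$. This proves (C).\qed

\end{document}
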